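# A short proof of the Dutkay–Jorgensen factorization of the Szegő kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay and Jorgensen proved that a nontrivial decomposition $A\oplus A'=\{0,\dots,R-1\}$ splits Lebesgue measure on $[0,1]$ into two self-similar spectral measures whose boundary kernels multiply to the Szegő kernel. We give a short, self-contained proof. The main difficulty is completeness of the exponentials. We obtain it from Bessel's inequality and one observation: restoring the missing digits of a random number makes it uniformly distributed, and can only decrease the modulus of its Fourier transform.

## 1. Introduction

### 1.1 The theorem

Write $[n]=\{0,\dots,n-1\}$ and $e_t(x)=e^{2\pi itx}$. The notation $A\oplus A'$ denotes a sumset in which every element has exactly one representation. Inner products are conjugate-linear in the first variable. A set $\Gamma$ is a *spectrum* of a probability measure $\mu$ if $(e_\gamma)_{\gamma\in\Gamma}$ is an orthonormal basis of $L^2(\mu)$.

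Let $R\ge2$ be an integer and let $A,L\subset\mathbb N_0$ be finite. The *invariant measure* $\mu_A$ is the unique Borel probability measure [Hu] satisfying
$$\mu_A(E)=\frac1{\#A}\sum_{a\in A}\mu_A(RE-a).$$
The triple $(R,A,L)$ is a *Hadamard system* if $\#A=\#L$ and the matrix $(\#A)^{-1/2}\big(e^{2\pi ial/R}\big)_{a\in A,\,l\in L}$ is unitary. Put
$$\Gamma(L)=\Big\{\sum_{i=0}^nR^il_i:\ l_i\in L,\ n\ge0\Big\}.$$
For $\Gamma\subset\mathbb N_0$, define the kernel
$$G_\Gamma(z,x)=\sum_{\gamma\in\Gamma}\bar z^{\gamma}e_\gamma(x)\qquad(|z|<1,\ x\in\mathbb R).$$

**Theorem 1** ([DJ, Theorem 2.11]). *Let $A,A'\subset\mathbb N_0$ satisfy $A\oplus A'=[R]$ and $A,A'\ne\{0\}$. There are sets $L,L'\subset[R]$ with $L\oplus L'=[R]$ such that the following hold.*

*(i) $(R,A,L)$ and $(R,A',L')$ are Hadamard systems. Moreover, $\gcd(A)$ divides $R$ and $\gcd(A)\max(L)<R$, and likewise for $A',L'$.*

*(ii) $\mu_A*\mu_{A'}$ is Lebesgue measure on $[0,1]$.*

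*(iii) $\Gamma(L)$ is a spectrum of $\mu_A$, and $\Gamma(L')$ is a spectrum of $\mu_{A'}$.*

*(iv) The two kernels factor the Szegő kernel:*
$$G_{\Gamma(L)}(z,x)\,G_{\Gamma(L')}(z,x)=\frac1{1-\bar z e_1(x)}.$$

We prove this in Sections 2–4. Section 5 proves the accompanying boundary representation theorem of [DJ], which turns (iii) into the statement that these fractals are boundaries for subspaces of the Hardy space.

### 1.2 Previous proofs

The structure of the pairs $A,A'$ is due to de Bruijn [dB] and Long [Lo]; see also [BR, Na]. Spectrality of these finite sets is due to Pedersen and Wang [PW]. The first singular spectral measure, the case $R=4$, $A=\{0,2\}$, is due to Jorgensen and Pedersen [JP]. I know of three routes to the completeness assertion in (iii).

1. **Cycles.** The proof in [DJ] quotes Long's lemma and obtains (i) by two inductions. It then excludes nontrivial extreme cycles by an arithmetic argument, and invokes the transfer-operator theorem [DJ06, Theorem 8.4]. Cycle criteria of this kind go back to Łaba and Wang [ŁW]; see [AFJ] for a recent extension.

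2. **The Jorgensen–Pedersen criterion.** Gabardo and Lai [GL], using Lewis's classification [Le], proved that all convolution factors of Lebesgue measure on $[0,1]$ are spectral. An and He [AH] independently treated the Moran measures that arise. The proof in [GL, Section 3] shows that $Q(t)=\sum_\gamma|\hat\mu(t+\gamma)|^2$ is identically $1$. It uses analyticity of $Q$, a recursion for its partial sums, and a uniform lower bound for an infinite product of sine quotients.

3. **Step functions.** Dutkay and Lai [DL, Theorem 1.2], extending a criterion of Strichartz [St], prove completeness by testing on step functions; see also [DHL, Theorem 4.4]. This is the most elementary earlier route I know. Applying it requires a no-overlap property and a uniform lower bound for the Fourier transforms of the tails of the measure. The lower bound is again obtained by estimating an infinite product, as in [GL, Proposition 3.2] or the end of [DL, Section 2].

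### 1.3 What is new

The contribution is the proof. It borrows the step-function test from [DL, DHL]. It also borrows from [GL] the mixed-radix frequencies and the choice to truncate at a missing digit. It removes both verifications needed in the third route.

* **There is no infinite product to estimate.** Adding the complementary digits turns the tail into a uniform random variable. The required bound is then the single line (3), with the absolute constant $2/\pi$. Thus the convolution identity (ii), which [DJ] does not use in proving (iii), becomes the reason for completeness.
* **There is no overlap condition to check.** Our test functions depend on independent digits rather than on pieces of the fractal. The geometry of the support never enters, and the step-function calculation reduces to factoring an expectation.

In addition, one geometric sum gives the Hadamard property, orthogonality, and Parseval's identity at every finite level. The two gcd assertions are read directly from the digits. The de Bruijn–Long lemma is classical, but we include a short proof so that none of the work is delegated.

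No spectrality criterion is quoted. Beyond elementary probability, the analytic tools are Bessel's inequality and the density of continuous functions in $L^2$.

## 2. Numbers with missing digits

Fix integers $N_1,N_2,\ldots\ge2$, and put $M_0=1$ and $M_j=N_1\cdots N_j$. Place-value notation, read in either direction, says that
$$\bigoplus_{j=1}^kM_{j-1}[N_j]\;=\;[M_k]\;=\;\bigoplus_{j=1}^k\frac{M_k}{M_j}[N_j].\tag{1}$$

Let $\xi_1,\xi_2,\dots$ be independent random digits, with $\xi_j$ uniform on $[N_j]$. For every $n\ge0$,
$$\sum_{j>n}\frac{\xi_j}{M_j}\quad\text{is uniform on }[0,1/M_n].\tag{2}$$
Indeed, by (1) for the radices $N_{n+1},\dots,N_k$, the sum over $n<j\le k$ is uniform on the multiples of $1/M_k$ in $[0,1/M_n)$. Let $k\to\infty$.

For a set of positions $S\subset\{1,2,\dots\}$, define
$$X_S=\sum_{j\in S}\frac{\xi_j}{M_j},\qquad \Gamma_S=\Big\{\text{finite sums }\sum_{j\in S}l_jM_{j-1}:\ l_j\in[N_j]\Big\},$$
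and let $\mu_S$ be the law of $X_S$.

**Proposition 2.** *If $S$ omits infinitely many positions, then $\Gamma_S$ is a spectrum of $\mu_S$.*

*Proof.* **Orthogonality.** Let $\gamma\neq\gamma'$ lie in $\Gamma_S$, and let $j\in S$ be the first position at which their digits differ. Then $\gamma-\gamma'\equiv cM_{j-1}\pmod{M_j}$ with $0<|c|<N_j$, so
$$\mathbb E\,e_{\gamma-\gamma'}(\xi_j/M_j)=\frac1{N_j}\sum_{u\in[N_j]}e^{2\pi icu/N_j}=0.$$
By independence, $\mathbb E\,e_{\gamma-\gamma'}(X_S)=0$. If $S$ is finite, then $\dim L^2(\mu_S)=\prod_{j\in S}N_j=\#\Gamma_S$, and the proposition follows in this case.

**Restoring the missing digits.** Take a position $n\notin S$, and put
$$T=\{j\in S:j<n\},\qquad Y=X_S-X_T,\qquad Z=\sum_{j>n,\ j\notin S}\frac{\xi_j}{M_j}.$$
The variables $X_T,Y,Z$ are independent, and $Y+Z$ is uniform on $[0,1/M_n]$ by (2). If $\gamma\in\Gamma_T$, then $0\le\gamma<M_{n-1}$, so $s=\gamma/M_n$ lies in $[0,\frac12)$. Therefore
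$$|\mathbb E\,e_\gamma(Y)|\ \ge\ |\mathbb E\,e_\gamma(Y)\,\mathbb E\,e_\gamma(Z)|\ =\ |\mathbb E\,e_\gamma(Y+Z)|\ =\ \frac{\sin\pi s}{\pi s}\ \ge\ \frac2\pi,\tag{3}$$
where the quotient is read as $1$ at $s=0$.

**Completeness.** Let $f\in L^2(\mu_S)$ be orthogonal to every $e_\gamma$ with $\gamma\in\Gamma_S$. Take $\varphi\in C[0,1]$ and put $g=\varphi(X_T)$. We work in $L^2$ of the underlying probability space. Since $Y$ is independent of $X_T$,
$$\langle e_\gamma(X_S),g\rangle=\overline{\mathbb E\,e_\gamma(Y)}\ \langle e_\gamma(X_T),g\rangle.$$
Use in turn the finite case for $T$, the bound (3), the assumption on $f$, and Bessel's inequality:
$$\begin{aligned}
\frac4{\pi^2}\|g\|^2&=\frac4{\pi^2}\sum_{\gamma\in\Gamma_T}|\langle e_\gamma(X_T),g\rangle|^2
\le\sum_{\gamma\in\Gamma_T}|\langle e_\gamma(X_S),g\rangle|^2\\
&=\sum_{\gamma\in\Gamma_T}|\langle e_\gamma(X_S),g-f(X_S)\rangle|^2
\le\|g-f(X_S)\|^2.
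\end{aligned}$$
Let $n\to\infty$ through the omitted positions. Then $g\to\varphi(X_S)$ uniformly, so
$$\tfrac2\pi\|\varphi\|_{L^2(\mu_S)}\le\|\varphi-f\|_{L^2(\mu_S)}.$$
Letting $\varphi\to f$ in $L^2(\mu_S)$ gives $f=0$. $\square$

## 3. Complementing sets are digit sets

**Lemma 3** (de Bruijn, Long). *Let $R\geq1$, and let $A,A'\subset\mathbb N_0$ satisfy $A\oplus A'=[R]$. There are a factorization $R=N_1\cdots N_k$ with all $N_j\ge2$, and a partition $\{1,\dots,k\}=P\sqcup P'$, such that*
$$A=\bigoplus_{j\in P}\frac R{M_j}[N_j],\qquad A'=\bigoplus_{j\in P'}\frac R{M_j}[N_j].\tag{4}$$
*Here $M_j=N_1\cdots N_j$, and an empty sum means $\{0\}$.*

*Proof.* We use induction on $R$, taking $k=0$ when $R=1$. Let $R\ge2$. Unique representation gives $A\cap A'=\{0\}$, and by symmetry we may assume $1\in A$. Let $d\ge2$ be the least positive integer not in $A$. If $d=R$, take $k=1$ and $P=\{1\}$. Otherwise $d<R$. Every nonzero element of $A'$ is at least $d$, so the representation of $d$ shows that $d\in A'$.

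Call a maximal set of consecutive integers in $A$ a *run*. Call the translate of a run by an element of $A'$ a *tile*. The tiles partition $[R]$. We claim that every run has length $d$.

No run $I$ is longer, because $I$ and $I+d$ are disjoint. Suppose that $I=\{s,\dots,t-1\}$ is the leftmost shorter run. The gap $\{t,\dots,s+d-1\}$ between the tiles $I$ and $I+d$ is nonempty and shorter than $d$. The tile $K+a'$ containing $t$ lies in this gap, so the run $K$ is also shorter than $d$. Since $t\notin A$, we have $a'\ne0$, and hence $a'\ge d$. Thus $K$ starts at $t-a'\le t-d<s$, a contradiction.

The tiles are therefore the consecutive blocks $dq+[d]$. It follows that $d\mid R$ and
$$A=dC\oplus[d],\qquad A'=dC',\qquad C\oplus C'=[R/d]$$
for some $C,C'\subset\mathbb N_0$. Apply the induction hypothesis to $C,C'$. Append $d$ as the last radix, and put its position in $P$. $\square$

## 4. Proof of Theorem 1

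Take $N_1,\dots,N_k,P,P'$ from Lemma 3. Both $P$ and $P'$ are nonempty, since $A,A'\ne\{0\}$. Extend the radices periodically by $N_{j+k}=N_j$, so that $M_{j+k}=RM_j$. In the notation of Section 2, set
$$L=\Gamma_P,\qquad L'=\Gamma_{P'},\qquad S=P+k\mathbb N_0,\qquad S'=P'+k\mathbb N_0.$$
Then $L\oplus L'=[R]$ by (1). The sets $S,S'$ are infinite and partition the positions. Grouping the digits in blocks of $k$ gives $\Gamma_S=\Gamma(L)$ and $\Gamma_{S'}=\Gamma(L')$.

**(i)** By (4), $\mu_P$ is uniform on $A/R$. By the finite case of Proposition 2, it has spectrum $L$. This says exactly that $(R,A,L)$ is a Hadamard system.

Let $m=\max P$. By (4), the integer $R/M_m$ belongs to $A$ and divides every element of $A$. Hence $\gcd(A)=R/M_m$, which divides $R$. By (1), $\max L<M_m$, so $\gcd(A)\max(L)<R$. The same arguments apply to $A',L'$.

**(ii)** Splitting off the first $k$ digits gives
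$$X_S=\frac{RX_P+\widetilde X}{R},\qquad \widetilde X=\sum_{j\in S}\frac{\xi_{j+k}}{M_j}.$$
Here $RX_P$ is uniform on $A$, and $\widetilde X$ is independent of it and has law $\mu_S$. So $\mu_S$ satisfies the equation defining $\mu_A$. Thus $\mu_S=\mu_A$, and likewise $\mu_{S'}=\mu_{A'}$. The variables $X_S$ and $X_{S'}$ are independent, and their sum is uniform on $[0,1]$ by (2).

**(iii)** Apply Proposition 2 to $S$ and to $S'$.

**(iv)** By (1), $\Gamma_S\oplus\Gamma_{S'}=\mathbb N_0$. Put $w=\bar ze_1(x)$. Multiplying absolutely convergent series gives
$$G_{\Gamma(L)}(z,x)\,G_{\Gamma(L')}(z,x)=\sum_{\gamma\in\Gamma_S}w^\gamma\sum_{\gamma'\in\Gamma_{S'}}w^{\gamma'}=\sum_{n\ge0}w^n=\frac1{1-w}.\qquad\square$$

**Example.** For $R=12$, radices $(3,2,2)$ and $P=\{1,3\}$, the sets are
$$A=\{0,1,4,5,8,9\},\quad A'=\{0,2\},\qquad L=\{0,1,2,6,7,8\},\quad L'=\{0,3\}.$$

**Remark.** Proposition 2 does not require the radices to be periodic or bounded. Taking $S$ to be the odd or the even positions, it also proves spectrality of all the singular ("Type II") factors in [GL].

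## 5. The boundary representation

Let $H^2(\Gamma)$ be the closed span of $\{z^\gamma:\gamma\in\Gamma\}$ in the Hardy space $H^2$ of the unit disk. By Theorem 1(iii), the next theorem applies to $(\mu_A,\Gamma(L))$ and to $(\mu_{A'},\Gamma(L'))$. Its proof is routine, and part (c) follows the argument of [DJ].

**Theorem 4** ([DJ, Theorem 2.2 and Proposition 2.4]). *Let $\mu$ be a probability measure on $\mathbb R$ with spectrum $\Gamma\subset\mathbb N_0$.*

*(a) The map $e_\gamma\mapsto z^\gamma$ extends to an isometry $J$ of $L^2(\mu)$ onto $H^2(\Gamma)$.*

*(b) Every $F\in H^2(\Gamma)$ is recovered from its boundary function $f=J^{-1}F$ by*
$$F(z)=\int\overline{G_\Gamma(z,x)}\,f(x)\,d\mu(x)\qquad(|z|<1).$$
*If $F$ is a polynomial, then $f(x)=F(e^{2\pi ix})$. Also, for $|z|,|w|<1$,*
$$\langle G_\Gamma(z,\cdot),G_\Gamma(w,\cdot)\rangle_{L^2(\mu)}=\sum_{\gamma\in\Gamma}(z\bar w)^\gamma.$$

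*(c) Suppose $\Gamma=R\Gamma+L$, where $R\ge2$ is an integer and the elements of $L\subset\mathbb N_0$ are pairwise incongruent modulo $R$. Then*
$$\overline{G_\Gamma(z,x)}=\prod_{n=0}^\infty\ \sum_{l\in L}z^{R^nl}\,\overline{e_l(R^nx)},$$
*uniformly for $x\in\mathbb R$ and $z$ in compact subsets of the disk.*

*Proof.* The map $J$ sends one orthonormal basis to another, which proves (a) and the assertion about polynomials.

The series for $G_\Gamma(z,\cdot)$ converges uniformly, and its coefficients in the basis $(e_\gamma)$ are $\bar z^\gamma$. For $f=\sum c_\gamma e_\gamma$, Parseval's identity gives
$$\langle G_\Gamma(z,\cdot),f\rangle=\sum_{\gamma\in\Gamma} c_\gamma z^\gamma=(Jf)(z).$$
This is the first formula in (b). Taking $f=G_\Gamma(w,\cdot)$ gives the last.

For (c), put $h(w)=\sum_{\gamma\in\Gamma}w^\gamma$ and $p(w)=\sum_{l\in L}w^l$. The equation $\min\Gamma=R\min\Gamma+\min L$ forces $0\in\Gamma$, so $h(0)=1$. The sum $R\Gamma+L$ is direct, so $h(w)=p(w)h(w^R)$. Iterating,
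$$h(w)=h(w^{R^m})\prod_{n<m}p(w^{R^n}).$$
On $|w|\le r<1$, the function $h$ is bounded and $h(w^{R^m})\to1$ uniformly. Hence the partial products converge uniformly to $h$. Set $w=z\,\overline{e_1(x)}$. $\square$

## References

Theorem numbers refer to the arXiv versions where these are listed.

[AFJ] L.-X. An, Y.-S. Fu and M.-X. Jiang, *Characterization on spectra of self-similar measures and the dual spectral set conjecture*, arXiv:2609.05830 (2026).

[AH] L.-X. An and X.-G. He, *A class of spectral Moran measures*, J. Funct. Anal. 266 (2014), 343–354.

[BR] O. Bodini and E. Rivals, *Tiling an interval of the discrete line*, LIRMM Research Report 05-019 (2005).

[dB] N. G. de Bruijn, *On number systems*, Nieuw Arch. Wisk. (3) 4 (1956), 15–17.

[DHL] D. E. Dutkay, J. Haussermann and C.-K. Lai, *Hadamard triples generate self-affine spectral measures*, Trans. Amer. Math. Soc. 371 (2019), 1439–1481; arXiv:1607.08024.

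[DJ] D. E. Dutkay and P. E. T. Jorgensen, *Affine fractals as boundaries and their harmonic analysis*, Proc. Amer. Math. Soc. 139 (2011), 3291–3305; arXiv:1006.0415.

[DJ06] D. E. Dutkay and P. E. T. Jorgensen, *Iterated function systems, Ruelle operators, and invariant projective measures*, Math. Comp. 75 (2006), 1931–1970.

[DL] D. E. Dutkay and C.-K. Lai, *Spectral measures generated by arbitrary and random convolutions*, J. Math. Pures Appl. 107 (2017), 183–204; arXiv:1509.04511.

[GL] J.-P. Gabardo and C.-K. Lai, *Spectral measures associated with the factorization of the Lebesgue measure on a set via convolution*, J. Fourier Anal. Appl. 20 (2014), 453–475; arXiv:1311.2209.

[Hu] J. E. Hutchinson, *Fractals and self-similarity*, Indiana Univ. Math. J. 30 (1981), 713–747.

[JP] P. E. T. Jorgensen and S. Pedersen, *Dense analytic subspaces in fractal $L^2$-spaces*, J. Anal. Math. 75 (1998), 185–228.

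[ŁW] I. Łaba and Y. Wang, *On spectral Cantor measures*, J. Funct. Anal. 193 (2002), 409–420.

[Le] T. Lewis, *The factorization of the rectangular distribution*, J. Appl. Probab. 4 (1967), 529–542.

[Lo] C. T. Long, *Addition theorems for sets of integers*, Pacific J. Math. 23 (1967), 107–112.

[Na] M. B. Nathanson, *Additive systems and a theorem of de Bruijn*, arXiv:1301.6208.

[PW] S. Pedersen and Y. Wang, *Universal spectra, universal tiling sets and the spectral set conjecture*, Math. Scand. 88 (2001), 246–256.

[St] R. S. Strichartz, *Mock Fourier series and transforms associated with certain Cantor measures*, J. Anal. Math. 81 (2000), 209–238.
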